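\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem,booktabs,tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\pb}{\textup{\textsc{RingLive}}}

\title{Complexity of liveness in ring Petri nets:\\ a short proof by fixed points and colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

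\begin{abstract}
In a \emph{ring Petri net}, the places and transitions alternate along one directed cycle with weighted arcs.
Best, Devillers, Jan\v{c}ar and O\v{s}\v{t}\'{a}dal recently proved that liveness of such nets is \coNP-complete,
with hardness for token-conserving rings that have $n$ places and numbers bounded by $O(n^{3/2}\log^3n)$. We give a
simpler proof. It rests on the fact that a ring is live iff a certain monotone map $\N\to\N$ has no fixed point.
For the upper bound, a single integer then serves as a certificate, and no integer programming is needed. For the
lower bound, we turn a graph directly into a ring, with two places per vertex and two per edge, whose fixed points
encode the $3$-colourings of the graph. The result is slightly stronger: in the hard instances all weights are
primes, and all numbers are $O(n\log n)$.
\end{abstract}

\section{Introduction}

A weighted T-system, or synchronous dataflow graph, is a Petri net in which each place is filled by one transition
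and emptied by one transition. When all arc weights are $1$, liveness amounts to the absence of token-free circuits
and is easy to test~\cite{CHEP71}. With arbitrary weights~\cite{TCCS92}, number theory enters even when the net is
a single circuit, called a ring; see the connection with the Frobenius problem found by Chrz\k{a}stowski-Wachtel
and Raczunas~\cite{CR93}.

Membership of ring liveness in \coNP{} follows from the work of Hujsa, Berthomieu, Dal~Zilio and
Le~Botlan on the state equation~\cite{HBDL20a,HBDL20b}. Hardness remained open until October 2026, when Best,
Devillers, Jan\v{c}ar and O\v{s}\v{t}\'{a}dal proved that the problem is \coNP-complete, and \coNP-hard for
token-conserving rings with $n$ places whose weights and token numbers are
$O(n^{3/2}\log^3n)$~\cite[Thm.~4.6]{BDJO26}. Theirs is the only earlier proof that we know of. The purpose of this
note is to give a simpler one.

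\paragraph{Main result.}
\begin{itemize}[leftmargin=1.4em]
\item \textbf{Theorem~\ref{thm:main}.} The liveness problem for rings is \coNP-complete. It stays \coNP-hard on
token-conserving rings with prime weights in which all weights and token numbers are $O(n\log n)$, where $n$ counts
the places. Hence it is \coNP-hard in the strong sense.
\end{itemize}

We reduce from graph $3$-colouring. Each vertex $v$ gets a prime $p_v>3$. The colours are three consecutive
integers $x,x+1,x+2$, and $v$ takes the one that $p_v$ divides, if there is one. Passing once around a
token-conserving ring applies a sequence of roundings to the number $x$. For each vertex $v$, our ring rounds $x$
up to a multiple of $p_v$, pushes the result higher if the prime of an earlier neighbour divides it too, and then
rounds down to a multiple of $3$. A multiple of $3$ comes back unchanged exactly when it describes a proper
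colouring.

\paragraph{What becomes simpler.}
The lower bound of~\cite{BDJO26} first reduces a normal form of 3-SAT to the problem of covering the integers by
residue classes. A second reduction separates the tests for these classes by buffers with a common large weight
$W$, coprime to all moduli. Its correctness is proved by constructing firing sequences round by round and
inverting $W$ modulo the least common multiple of the moduli. Here there is one reduction, with no covering
problem and no auxiliary weight $W$. It is verified by evaluating four roundings, and no firing sequence of the
constructed ring has to be exhibited. The upper bound of~\cite{BDJO26} uses vector certificates and
Papadimitriou's theorem on small solutions of integer programs~\cite{Pap81}. Here the certificate is one integer,
and the identity~\eqref{eq:shift} bounds its size. All reasoning about the behaviour of nets, for both bounds, is
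contained in Lemma~\ref{lem:char}.

\paragraph{Organisation.}
After the definitions in Section~\ref{sec:prelim}, we prove the fixed-point criterion and membership in \coNP{} in
Section~\ref{sec:upper}, and hardness in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} comments on the
consequences.

\paragraph{Where the ideas come from.}
Composing token-count functions along a cycle and comparing the result with the identity is the method of Zhou and
Lee for detecting deadlock in dataflow networks~\cite{ZL06}. Storing independent choices in the residues of one
integer is due to Stockmeyer and Meyer~\cite{SM73}; Fernau and Krebs~\cite{FK17} store $3$-colourings in this way
to obtain lower bounds for unary automata. Our two-place divisibility test is a special case of the pair of places
in~\cite[Construction~4.3]{BDJO26}, with residue $0$ and with a vertex prime in the role of $W$. Filtering an
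integer by roundings that restore it also appears in the work of Bria\'nski et al.\ on path-like integer
programs~\cite{BLPPR25}. What is new here is the nesting in Construction~\ref{con:ring}: the tests are run after
rounding up to a multiple of $p_v$. As a result, one test excludes all three monochromatic colourings of an edge,
and one transition of weight $3$ both restricts the colour of $v$ and restores $x$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
The set $\N$ contains $0$. For integers $x$ and $a\geq1$, the remainder $x\bmod a$ is taken in
$\{0,1,\dots,a-1\}$. A map is \emph{monotone} if it is non-decreasing.

\paragraph{Ring nets.}
A \emph{ring} $N$ has $n\geq1$ places $s_0,\dots,s_{n-1}$, transitions $t_0,\dots,t_{n-1}$, and positive integer
\emph{weights} $a_i,b_i$ for $0\leq i<n$. We put $s_n=s_0$. A \emph{marking} $M$ gives each place $s$ a number
$M(s)\in\N$ of \emph{tokens}. The transition $t_i$ is \emph{enabled} when $s_i$ holds at least $a_i$ tokens. It may
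then \emph{fire}, taking $a_i$ tokens from $s_i$ and delivering $b_i$ tokens to $s_{i+1}$. If $a_i=b_i$ for every
$i$, the ring is \emph{token-conserving}.

\paragraph{Liveness.}
A \emph{marked ring} $(N,M_0)$ is a ring with an initial marking. A \emph{run} is a finite or infinite sequence of
firings that starts at $M_0$. The marked ring is \emph{live} if, for each transition $t$, each finite run can be
continued so that $t$ fires in the continuation.

\paragraph{Encodings and the problem.}
The problem \pb{} asks whether a marked ring, given by the numbers $a_i$, $b_i$ and $M_0(s_i)$ in binary, is live.
Hardness \emph{in the strong sense} means hardness when these numbers are given in unary.

\paragraph{Results used without proof.}
We rely on three textbook facts, all in the proof of Theorem~\ref{thm:main}.
\begin{itemize}[leftmargin=1.4em,itemsep=1pt]
\item It is \NP-complete to decide whether a simple undirected graph $(V,E)$ has a \emph{$3$-colouring}, that is,
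a map $c\colon V\to\{0,1,2\}$ with $c(u)\neq c(v)$ for all $\{u,v\}\in E$~\cite{GJS76}.
\item The Chinese remainder theorem: finitely many congruences $x\equiv r_j\pmod{q_j}$ with pairwise coprime
moduli have a common solution $x\in\N$.
\item Chebyshev's estimate: the $k$-th prime is $O(k\log k)$~\cite[Thm.~9]{HW79}.
\end{itemize}

\section{Fixed points and the upper bound}\label{sec:upper}

This section specialises the approach of~\cite{ZL06} to rings, with full proofs. Fix a marked ring $(N,M_0)$ and
write $m_i\coloneqq M_0(s_i)$.

\paragraph{The idea.}
Cut the ring open just before $s_0$, feed $x$ extra tokens into $s_0$, and push as many tokens as possible to the
far end. If exactly $x$ tokens come out, then the closed ring can never deliver more than $x$ tokens to $s_0$. This
turns out to be the only obstacle to liveness.

\begin{definition}[return map]\label{def:return}
For $0\leq i<n$ and $x\in\N$ let
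\[
f_i(x)\coloneqq b_i\Big\lfloor\frac{m_i+x}{a_i}\Big\rfloor .
\]
The \emph{return map} of $(N,M_0)$ is $f\coloneqq f_{n-1}\circ\dots\circ f_1\circ f_0\colon\N\to\N$. All these
maps are monotone.
\end{definition}

\begin{lemma}[fixed-point criterion; cf.\ \cite{ZL06}]\label{lem:char}
The following are equivalent:
\begin{enumerate}[label=(\arabic*),itemsep=1pt]
\item $(N,M_0)$ is live;
\item $f$ has no fixed point;
\item $f(x)>x$ for all $x\in\N$.
\end{enumerate}
\end{lemma}
\begin{proof}
At any moment of a run, let $x_i$ be the number of tokens delivered to $s_i$ so far, not counting the initial
ones; thus $x_n=x_0$. The transition $t_i$ has fired $x_{i+1}/b_i$ times, while the $m_i+x_i$ tokens supplied to
$s_i$ suffice for exactly $\lfloor(m_i+x_i)/a_i\rfloor$ firings. Therefore, for $0\leq i<n$,
\begin{equation}\label{eq:flow}
x_{i+1}\leq f_i(x_i),\qquad\text{with equality iff $t_i$ is not enabled.}
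\end{equation}

(1)$\Rightarrow$(2): Suppose that $f(x)=x$. Being a value of $f_{n-1}$, the number $x$ equals $b_{n-1}y$ for some
$y\in\N$. By liveness, some run fires $t_{n-1}$ at least $y+1$ times. Just before the $(y+1)$-st of these firings,
$x_0=x_n=x$ and $t_{n-1}$ is enabled. Then \eqref{eq:flow} and monotonicity give the contradiction
$x=x_n<f_{n-1}(x_{n-1})\leq f(x_0)=x$.

(2)$\Rightarrow$(1): If no transition were enabled at the end of some finite run, then \eqref{eq:flow} would give
$f(x_0)=x_n=x_0$. So every finite run extends to an infinite one. Along an infinite run some $x_{i+1}$ is
unbounded. By~\eqref{eq:flow} so is $x_i$, and, continuing backwards around the ring, so are all the others. Hence
every transition fires infinitely often in this run.

(2)$\Leftrightarrow$(3): If $f(x)\leq x$, then by monotonicity $x\geq f(x)\geq f(f(x))\geq\cdots$, and this
sequence in $\N$ reaches a fixed point. The other direction is immediate.
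\end{proof}

\begin{proposition}[upper bound]\label{prop:upper}
The problem \pb{} belongs to \coNP.
\end{proposition}
\begin{proof}
Let $A\coloneqq a_0a_1\cdots a_{n-1}$ and $B\coloneqq b_0b_1\cdots b_{n-1}$. We have
$f_i(x+a_ih)=f_i(x)+b_ih$ for all $x,h\in\N$. So when an increment $A$ passes through $f_0,\dots,f_{n-1}$, its
factors $a_i$ are replaced one at a time by the factors $b_i$, and
\begin{equation}\label{eq:shift}
f(x+A)=f(x)+B\qquad(x\in\N).
\end{equation}
If $B<A$, then $f(jA)=f(0)+jB\leq jA$ for large $j$. If $B\geq A$, then $f(x)-x$ does not decrease when $A$ is
added to $x$, so it is positive everywhere as soon as it is positive for $x<A$. By Lemma~\ref{lem:char},
\[
(N,M_0)\text{ is not live}\quad\iff\quad B<A\ \text{ or }\ f(x)\leq x\text{ for some }x\in\{0,1,\dots,A-1\}.
\]
One can guess $x$ and test the right-hand side in polynomial time. Indeed, $1+f_i(z)\leq b_i(1+m_i)(1+z)$ for all
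$z\in\N$, so $x$ and its successive images are below $AB\prod_i(1+m_i)$, a number with linearly many bits.
\end{proof}

\section{The lower bound}\label{sec:lower}

We describe a token-conserving marked ring by the list of its \emph{cells} $(m_0,a_0),\dots,(m_{n-1},a_{n-1})$.
The cell $(m,a)$ is a place with $m$ initial tokens, followed by a transition that moves $a$ tokens at a time. By
Definition~\ref{def:return}, it acts on numbers by the rule
\begin{center}
\emph{add $m$, then round down to a multiple of $a$,}
\end{center}
and the return map applies the cells from left to right.

\begin{construction}[the marked ring $R(G)$]\label{con:ring}
Let $G=(V,E)$ be a simple undirected graph with $V=\{1,2,\dots,k\}$, $k\geq1$, and let $p_1<p_2<\dots<p_k$ be the
first $k$ primes greater than $3$. The \emph{segment} of a vertex $v$ is the list of cells
\[
\underbrace{(p_v-1,\;p_v)}_{\text{entry}},\qquad
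\underbrace{(0,\;p_u),\ \ (p_v,\;p_v)}_{\text{one test for each neighbour }u<v},\qquad
\underbrace{(0,\;3)}_{\text{exit}},
\]
with the tests in any order (Figure~\ref{fig:segment}). The marked ring $R(G)$ consists of the segments of
$1,2,\dots,k$, one after another. It has $n=2|V|+2|E|$ places.
\end{construction}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.55cm,font=\footnotesize,
  pl/.style={circle,draw,thick,minimum size=11mm,inner sep=0pt},
  tr/.style={draw,thick,fill=black!15,minimum width=2.4mm,minimum height=8mm,inner sep=0pt}]
  \node[pl] (n0) at (0,0) {$p_v{-}1$};
  \node[pl] (n2) at (2,0) {$0$};
  \node[pl] (n4) at (4,0) {$p_v$};
  \node[pl] (n6) at (6,0) {$0$};
  \foreach \pos in {1,3,5,7} {\node[tr] (n\pos) at (\pos,0) {};}
  \coordinate (n8) at (7.7,0);
  \draw[->,thick] (-1,0) -- node[above] {$3$} (n0);
  \foreach \src/\dst/\wt in {0/1/{p_v},1/2/{p_v},2/3/{p_u},3/4/{p_u},4/5/{p_v},5/6/{p_v},6/7/3,7/8/3}
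    {\draw[->,thick] (n\src) -- node[above] {$\wt$} (n\dst);}
  \draw[|-|] (-0.4,-0.9) -- node[below] {entry} (1.3,-0.9);
  \draw[|-|] (1.6,-0.9) -- node[below] {test for the edge $\{u,v\}$} (5.3,-0.9);
  \draw[|-|] (5.6,-0.9) -- node[below] {exit} (7.3,-0.9);
\end{tikzpicture}
\caption{The segment of a vertex $v$ with exactly one neighbour $u<v$, showing initial tokens and weights.}
\label{fig:segment}
\end{figure}

\paragraph{How a number colours the graph.}
For $x\in\N$ and $v\in V$ put
\[
c_x(v)\coloneqq(-x)\bmod p_v .
\]
Thus $x+c_x(v)$ is the least multiple of $p_v$ that is at least $x$. The map $c_x$ can fail to be a $3$-colouring
in two ways: by a value greater than $2$, or by equal values at the ends of an edge.

\begin{lemma}[fixed points are colourings]\label{lem:key}
A number $x\in\N$ is a fixed point of the return map $f$ of $R(G)$ iff $3\mid x$ and $c_x$ is a $3$-colouring
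of~$G$.
\end{lemma}

\noindent\emph{Idea.} A segment that meets either kind of failure increases the number, and no later segment can
make up for this.

\begin{proof}
Let $g_v$ be the map computed by the segment of $v$, so that $f=g_k\circ\dots\circ g_1$. Because of the exits, all
values of these maps are multiples of $3$. So we may assume that $3\mid x$. We follow $x$ through the segment of
$v$.
\begin{itemize}[leftmargin=1.4em,itemsep=2pt]
\item \emph{The entry} rounds $x$ up to a multiple of $p_v$, which gives $y\coloneqq x+c_x(v)$.
\item \emph{The test for $u$} receives a multiple $z$ of $p_v$. Its first cell subtracts $r\coloneqq z\bmod p_u$,
where $0\leq r<p_u<p_v$. Its second cell rounds $z+p_v-r$ down to a multiple of $p_v$. The result is $z+p_v$ if
$p_u\mid z$, and $z$ otherwise. Hence the number $y'$ that reaches the exit equals $y$ if $p_u\nmid y$ for all
neighbours $u<v$, and otherwise $y'\geq y+p_v>x+2$.
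\item \emph{The exit} rounds $y'\geq x$ down to a multiple of $3$. As $3\mid x$, the result is at least $x$, and
it equals $x$ iff $y'\leq x+2$.
\end{itemize}
If $c_x(v)\leq2$, then $c_x(v)<p_u$, so $p_u$ divides $y=x+c_x(v)$ iff $c_x(u)=c_x(v)$. We have therefore shown,
for every multiple $x\in\N$ of $3$, that $g_v(x)\geq x$ and that
\begin{equation}\label{eq:segment}
g_v(x)=x\quad\iff\quad c_x(v)\leq2\ \text{ and }\ c_x(u)\neq c_x(v)\text{ for all neighbours }u<v .
\end{equation}
Since each $g_v$ maps multiples of $3$ to multiples of $3$ and never decreases them, $f(x)=x$ holds iff $g_v(x)=x$
for every $v$. By~\eqref{eq:segment}, this says that $c_x$ is a $3$-colouring.
\end{proof}

\begin{example}[a single edge]
Let $G$ have the vertices $1,2$ and one edge. Then $p_1=5$, $p_2=7$, and $R(G)$ has six cells. The table follows
three numbers around the ring, giving the value after each cell.
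\begin{center}\small
\begin{tabular}{@{}ccccccccl@{}}
\toprule
$x$ & $c_x(1),c_x(2)$ & $(4,5)$ & $(0,3)$ & $(6,7)$ & $(0,5)$ & $(7,7)$ & $(0,3)$ & \\
\midrule
$6$  & $4,1$ & $10$ & $9$  & $14$ & $10$ & $14$ & $12$ & a value exceeds $2$\\
$33$ & $2,2$ & $35$ & $33$ & $35$ & $35$ & $42$ & $42$ & equal colours\\
$48$ & $2,1$ & $50$ & $48$ & $49$ & $45$ & $49$ & $48$ & a $3$-colouring\\
\bottomrule
\end{tabular}
\end{center}
So $48$ is a fixed point, and this ring is not live.
\end{example}

\begin{theorem}[main result; cf.\ {\cite[Thm.~4.6]{BDJO26}}]\label{thm:main}
The problem \pb{} is \coNP-complete. It stays \coNP-hard on token-conserving rings with $n$ places in which every
weight is a prime and all weights and initial token numbers are $O(n\log n)$. In particular, it is \coNP-hard in
the strong sense.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:upper} gives the upper bound. We show that $G\mapsto R(G)$ reduces $3$-colourability to the
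complement of \pb.

\emph{Correctness.} Every $3$-colouring $c$ of $G$ equals $c_x$ for some multiple $x\in\N$ of $3$: use the Chinese
remainder theorem to solve $x\equiv0\pmod3$ and $x\equiv-c(v)\pmod{p_v}$ for all $v\in V$. With
Lemmas~\ref{lem:key} and~\ref{lem:char} we obtain
\[
G\text{ is $3$-colourable}\iff\text{the return map of $R(G)$ has a fixed point}\iff R(G)\text{ is not live}.
\]

\emph{Size and running time.} The ring $R(G)$ is token-conserving, its weights are the primes $3,p_1,\dots,p_k$,
and no place starts with more than $p_k$ tokens. Since $p_k$ is the $(k+2)$-nd prime and $k\leq n/2$, Chebyshev's
estimate gives $p_k=O(k\log k)=O(n\log n)$. Trial division therefore finds the primes, and hence $R(G)$, in
polynomial time.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Best et al.\ draw two further hardness results from their theorem: strong \coNP-hardness of liveness for weighted
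T-systems, and \NP-hardness of halting for chip-firing on strongly connected simple
digraphs~\cite[Cor.~4.9 and Cor.~5.5]{BDJO26}. All that these deductions need from the hard rings is that they are
token-conserving and have polynomially bounded numbers. They therefore apply equally to the rings $R(G)$.

\begin{thebibliography}{99}\small

\bibitem{BDJO26}
E.~Best, R.~Devillers, P.~Jan\v{c}ar and M.~O\v{s}\v{t}\'{a}dal.
Complexity of liveness in ring Petri nets and of halting in chip-firing on simple digraphs.
arXiv:2610.23523, 2026.

\bibitem{BLPPR25}
M.~Bria\'nski, A.~Lassota, K.~Pek\'arkov\'a, M.~Pilipczuk and J.~Reuter.
On integer programs that look like paths. arXiv:2510.22430, 2025.

\bibitem{CR93}
P.~Chrz\k{a}stowski-Wachtel and M.~Raczunas.
Liveness of weighted circuits and the Diophantine problem of Frobenius.
In \emph{Fundamentals of Computation Theory}, LNCS 710, Springer, 1993.

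\bibitem{CHEP71}
F.~Commoner, A.~W. Holt, S.~Even and A.~Pnueli.
Marked directed graphs. \emph{J.~Comput.\ Syst.\ Sci.} 5:511--523, 1971.

\bibitem{FK17}
H.~Fernau and A.~Krebs.
Problems on finite automata and the exponential time hypothesis. \emph{Algorithms} 10(1):24, 2017.

\bibitem{GJS76}
M.~R. Garey, D.~S. Johnson and L.~Stockmeyer.
Some simplified NP-complete graph problems. \emph{Theoret.\ Comput.\ Sci.} 1:237--267, 1976.

\bibitem{HW79}
G.~H. Hardy and E.~M. Wright.
\emph{An Introduction to the Theory of Numbers}. 5th edition, Oxford University Press, 1979.

\bibitem{HBDL20a}
T.~Hujsa, B.~Berthomieu, S.~Dal~Zilio and D.~Le~Botlan.
Checking marking reachability with the state equation in Petri net subclasses. Preprint, 2020.

\bibitem{HBDL20b}
T.~Hujsa, B.~Berthomieu, S.~Dal~Zilio and D.~Le~Botlan.
On the Petri nets with a single shared place and beyond. Preprint, 2020.

\bibitem{Pap81}
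C.~H. Papadimitriou.
On the complexity of integer programming. \emph{J.~ACM} 28:765--768, 1981.

\bibitem{SM73}
L.~J. Stockmeyer and A.~R. Meyer.
Word problems requiring exponential time. In \emph{Proc.\ 5th STOC}, pages 1--9, ACM, 1973.

\bibitem{TCCS92}
E.~Teruel, P.~Chrz\k{a}stowski-Wachtel, J.~M. Colom and M.~Silva.
On weighted T-systems. In \emph{Application and Theory of Petri Nets}, LNCS 616, Springer, 1992.

\bibitem{ZL06}
Y.~Zhou and E.~A. Lee.
A causality interface for deadlock analysis in dataflow.
In \emph{Proc.\ EMSOFT}, ACM, 2006. doi:10.1145/1176887.1176895.

\end{thebibliography}

\end{document}
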